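# Exact Branch Counts for a Semilinear Elliptic PDE on the Cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the solution branches of $\Delta u+su+u^3=0$ on the cube $(0,\pi)^3$ that bifurcate from multiple Dirichlet eigenvalues. Neuberger, Sieben and Swift found 344 branches numerically, in 19 group orbits, at the six-dimensional critical eigenspace for $s=14$. We prove that these branches exist, that they are nondegenerate, and that there are no others. We also treat every other six-dimensional eigenspace spanned by the permutations of one mode, except for the frequency ratio $1:3:5$. The number of branches is 248, 344 or 728, according to an arithmetic condition on the frequencies. Finally, at every eigenvalue of the cube, of any multiplicity $m$, at most $3^m-1$ solutions bifurcate.

## 1. Introduction

We study small solutions $u\in H=H_0^1(\Omega)$ of
$$\Delta u+su+u^3=0\ \text{ in }\Omega=(0,\pi)^3,\qquad u=0\ \text{ on }\partial\Omega, \tag{1}$$
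for $s$ near an eigenvalue $\lambda$ of $-\Delta$. We say that *exactly $n$ branches bifurcate at $\lambda$* if the nontrivial solutions near $(0,\lambda)$ form $n$ disjoint graphs over an interval $(\lambda-\varepsilon_0,\lambda)$. The solutions $u$ and $-u$ are counted separately.

The most intricate bifurcation analyzed by Neuberger, Sieben and Swift [6] occurs at $\lambda=1^2+2^2+3^2=14$. They located 19 group orbits of branches by Newton's method with random initial guesses, and checked that the list is consistent with the Poincaré–Hopf theorem. Their later bifurcation lemma accounts for six of these orbits [7, Example 3.25]. The other thirteen, and the completeness of the list, rest there on numerical evidence. Our main result settles both questions and extends the count to other eigenvalues.

Call one of three distinct positive integers *resonant* if it is half the sum or half the difference of the other two.

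**Theorem 1.** *Let $\lambda=i^2+j^2+k^2$, with $i<j<k$, have multiplicity six.*

*(a) If $i:j:k=1:2:3$, exactly 344 branches bifurcate at $\lambda$.*

*(b) For any other ratio with exactly one resonant frequency, exactly 248 branches bifurcate.*

*(c) If no frequency is resonant, exactly 728 branches bifurcate.*

*All these solutions are nondegenerate. At $\lambda=14$ they form 19 group orbits, with the following symmetry types in the notation of [6].*

| type | $S_{11}$ | $S_{12}$ | $S_{52}$ | $S_{44}$ | $S_{67}$ | $S_{22}$ | $S_{23}$ | $S_{54}$ | $S_{78}$ | $S_{79}$ | $S_{93}$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| orbits | 1 | 1 | 1 | 4 | 4 | 1 | 1 | 1 | 2 | 2 | 1 |
| orbit size | 6 | 6 | 12 | 12 | 24 | 8 | 8 | 16 | 24 | 24 | 48 |

Case (b) includes $\lambda=21,29,30$, and case (c) includes $\lambda=26$. Multiplying $\lambda$ by 4 preserves its multiplicity, so each case occurs infinitely often. The only ratio not covered is $1:3:5$.

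**Theorem 2.** *Let $\lambda$ be any eigenvalue, of multiplicity $m$. Near $(0,\lambda)$, PDE (1) has at most $3^m-1$ nontrivial solutions for each $s<\lambda$, and none for $s\ge\lambda$.*

Theorem 2 has no nondegeneracy or nonresonance hypothesis, and its bound is attained in case (c).

In Section 2 we prove Theorem 2 by a parity argument. The same argument shows that the reduced equations in Theorem 1 have 728 nonzero complex solutions, counted with multiplicity. It then suffices to construct 728 distinct solutions and decide which are real. Section 3 does this in cases (b) and (c), and Section 4 in case (a). All identities are exact. The decimals in Section 4 approximate explicitly defined algebraic numbers to one unit in the last place, and are used only to determine signs.

Del Pino, García-Melián and Musso [4] counted the branches at the second eigenvalue of the square. Mugnai and Pistoia [5] treated rectangles and the second eigenvalue of the cube. Correia and Figueira [2] state the count $3^m-1$ for boxes, assuming that products of four distinct basis eigenfunctions have integral zero. That assumption fails in cases (a) and (b). In case (c) our count agrees with theirs. We include a proof because their calculation takes all the mixed integrals $\int\psi_{\mathbf i}^2\psi_{\mathbf j}^2$ to be equal, which they are not here. Counting complex eigenlines of a polynomial map by Bézout's theorem is standard; see [1].

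## 2. Reduction and Symmetry

### 2.1. The functional setting

The critical eigenspace $E$ has the orthonormal basis
$$\psi_{\mathbf i}=(2/\pi)^{3/2}\sin(i_1x)\sin(i_2y)\sin(i_3z),\qquad \mathbf i\in\mathbb N^3,\quad|\mathbf i|^2=\lambda .$$
The numbers $I(i,j,k,l)=\frac8\pi\int_0^\pi\sin ix\,\sin jx\,\sin kx\,\sin lx\,dx$ are integers. Writing $[\,\cdot\,]$ for the indicator of a statement, we have
$$I(i,j,k,k)=2[i=j]+[i+j=2k]-[\,|i-j|=2k\,]. \tag{2}$$
Put $T_{\mathbf{ijkl}}=\prod_{n=1}^3I(i_n,j_n,k_n,l_n)$ and
$$Q(\mathbf a)=\sum T_{\mathbf{ijkl}}\,a_{\mathbf i}a_{\mathbf j}a_{\mathbf k}a_{\mathbf l}=(2\pi)^3\int_\Omega\Big(\sum a_{\mathbf i}\psi_{\mathbf i}\Big)^4,\qquad N=\tfrac14\nabla Q .$$

**Lemma 3.** *The cubic map $N$ has no zero in $\mathbb C^m\setminus\{0\}$.*

*Proof.* Suppose $T_{\mathbf{ijkk}}$ is odd. By (2), $2k_n\le i_n+j_n$ for each $n$, so $2|\mathbf k|\le|\mathbf i+\mathbf j|$. The three vectors have equal length, which forces $\mathbf i=\mathbf j=\mathbf k$.

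In $N_{\mathbf i}=\sum T_{\mathbf{ijkl}}a_{\mathbf j}a_{\mathbf k}a_{\mathbf l}$, each term with $\mathbf j,\mathbf k,\mathbf l$ distinct occurs six times. Since $T_{\mathbf{iiii}}=27$, it follows that $N_{\mathbf i}\equiv a_{\mathbf i}^3\pmod 2$.

The resultant of $m$ cubic forms in $m$ variables is an integer polynomial in their coefficients. It vanishes exactly when the forms have a common nontrivial complex zero, and it equals 1 for the forms $a_{\mathbf i}^3$ [3, Chapter 3, §2]. Thus the resultant of $N$ is odd, hence nonzero. ∎

By Lemma 3 and Bézout's theorem, $N(\mathbf a)=\mathbf a$ has exactly $3^m$ complex solutions, counted with multiplicity. An *eigenline* is a complex line through 0 that $N$ maps into itself. Each eigenline contains exactly two nonzero solutions. They are real precisely when the line is real, because $Q$ is positive on nonzero real vectors.

*Proof of Theorem 2.* Let $\varepsilon=\lambda-s$, and write $u=v+v^\perp$ with $v\in E$ and $v^\perp\perp E$. The map $u\mapsto u^3$ is a bounded cubic map from $H$ to $L^2$. The Lyapunov–Schmidt reduction therefore gives $v^\perp=O(|v|^3)$, holomorphic in $(v,s)$, and leaves the equation
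$$\varepsilon v=P_E(v^3)+O(|v|^5).$$
For small real $v\ne0$, pairing with $v$ gives $\varepsilon\ge c|v|^2$ with $c>0$. So $\varepsilon>0$, and $v=(2\pi)^{3/2}\sqrt\varepsilon\sum a_{\mathbf i}\psi_{\mathbf i}$ with $\mathbf a$ in a fixed ball. The equation becomes
$$N(\mathbf a)-\mathbf a=O(\varepsilon), \tag{3}$$
with a holomorphic remainder, uniformly on bounded subsets of $\mathbb C^m$. By Rouché's theorem in several variables, (3) has $3^m$ solutions in a large ball, counted with multiplicity. One of them is 0. ∎

**Lemma 4.** *If $N$ has $(3^m-1)/2$ distinct eigenlines, then the bifurcating branches correspond bijectively to the nonzero real solutions of $N(\mathbf a)=\mathbf a$. Each branch is nondegenerate and has the same symmetry as $\mathbf a$.*

*Proof.* All $3^m$ solutions are then simple, so each continues uniquely to a simple solution of (3). By the preceding proof, these continuations account for all small solutions. Uniqueness shows that reality and symmetry are preserved. Nonreal solutions stay nonreal, and no symmetry is gained, by continuity. The kernel of the linearized PDE is isomorphic to that of the linearized reduced equation, so it is trivial. ∎

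This passage from nondegenerate reduced solutions to branches is well known; compare [5].

### 2.2. The quartic on a six-dimensional eigenspace

Among frequencies $i<j<k$, the largest is never resonant. If both $i$ and $j$ are resonant, then $k=2i+j$ and $2j=k\pm i$, so the ratio is $1:3:5$. We exclude this ratio from now on.

Relabel the frequencies as $k_1,k_2,k_3$, with $k_2$ the resonant one if there is one. In case (a), take $k_1:k_2:k_3=1:2:3$. Write $\phi_{213}$ for $\psi_{(k_2,k_1,k_3)}$, and so on, and expand an element of $E$ as
$$x_1\phi_{213}+y_1\phi_{231}+x_2\phi_{321}+y_2\phi_{123}+x_3\phi_{132}+y_3\phi_{312}.$$
Subscripts on $x$ and $y$ are read modulo 3.

**Lemma 5.** *Let $(\rho_1,\rho_2)=(1,1),(1,0),(0,0)$ in cases (a), (b), (c), respectively. Then*
$$\begin{aligned}Q={}&27\sum_i(x_i^4+y_i^4)+48\sum_{i<j}(x_i^2x_j^2+y_i^2y_j^2)+72\sum_{i,j}x_i^2y_j^2\\&+48\rho_1\sum_{i<j}x_iy_ix_jy_j-24\rho_2\sum_ix_iy_i(x_{i+1}^2+y_{i-1}^2).\end{aligned}$$

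*Proof.* A monomial corresponds to four orderings of the frequencies, written as rows. Its coefficient is a multinomial coefficient times the product of $I$ over the three columns. Distinct rows agree in no position if they have the same parity, and in one position otherwise. With (2), this gives the first three sums.

For distinct $i,j,k$, formula (2) shows that $I(i,j,k,k)\neq0$ only if $k$ is resonant, and that $I(i,k,k,k)=-[i=3k]$. Up to relabeling, the remaining monomials are the following.

- Three rows are equal. Wherever the fourth row differs from them, its entry would have to be three times as large. This is impossible.
- The rows are $(i,j,k)$ twice, $(j,k,i)$ and $(k,i,j)$, or they are four distinct rows omitting two of the same parity. All three frequencies would have to be resonant.
- The rows are $(i,j,k)$ twice, $(j,i,k)$ and $(k,j,i)$. This would require $i=3j=3k$.
- The rows are $(i,j,k)$ twice, $(j,i,k)$ and $(j,k,i)$. This requires $i=3k$ and $j=2k$. The product is then $-2$, giving the $\rho_2$ term.
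- The rows are distinct, and the two omitted rows agree in the entry $k$. The product is $2I(i,j,k,k)^2$, giving the $\rho_1$ term. ∎

### 2.3. Block coordinates

Call $(x_i,y_i)$ the $i$th *block*, and call it *active* if it is nonzero. The quartic is invariant under a sign change of any block, the cyclic shift of blocks, and the swap $(x_i,y_i)\mapsto(y_{-i},x_{-i})$. At $\lambda=14$ these maps generate the 48-element group by which $\mathbb O_h\times\mathbb Z_2$ acts on $E$.

We remove the sign changes by setting
$$w_i=(r_i,d_i,q_i)=(x_i^2+y_i^2,\ x_i^2-y_i^2,\ 2x_iy_i).$$
This maps $\mathbb C^2$ onto the cone
$$r_i^2=d_i^2+q_i^2, \tag{4}$$
and is a double covering away from 0. Let $S=\sum r_i$, $D=\sum d_i$, $P=\sum q_i$ and $(Kd)_i=d_{i+1}-d_{i-1}$. Lemma 5 becomes $Q=30S^2+\frac32F$, where
$$F=r\cdot r+d\cdot d-4D^2+4\rho_1(P^2-q\cdot q)+4\rho_2(q\cdot r-PS-q\cdot Kd).$$
Hence $\mathbf a$ spans an eigenline exactly when there are multipliers $\nu,\tau_i$ such that
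$$\tfrac12\,\partial F/\partial w_i=(\nu,0,0)+\tau_i(r_i,-d_i,-q_i)\quad\text{for each active }i. \tag{5}$$

A *class* is a nonzero solution $w$ of (4) and (5), up to complex scaling. It is *real* if it comes from a real $\mathbf a$, that is, if some multiple of $w$ is real with all $r_i\ge0$. A class determines its $\tau_i$, and these are real if the class is real. Pairing (5) with $w$ gives $F=\nu S$.

**Lemma 6.** *Suppose that for $n=1,2,3$ we can list $4^n$ distinct classes whose active blocks are $1,\dots,n$, and that $b_n$ of them are real. Then exactly $6b_1+12b_2+8b_3$ branches bifurcate, all nondegenerate.*

*Proof.* A class with $n$ active blocks comes from $2^{n-1}$ eigenlines. Applying the cyclic shift, we obtain $3\cdot4+6\cdot16+4\cdot64=364=(3^6-1)/2$ eigenlines. Now use Lemma 4. ∎

## 3. Eigenspaces with 728 or 248 Branches

### 3.1. No resonance

Put $X=\sum x_i^2$ and $Y=\sum y_i^2$. In case (c) the eigenline equations are
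$$x_i(x_i^2+4Y-\mu)=y_i(y_i^2+4X-\mu)=0$$
for some $\mu$. Choose any $j$ of the $x_i$ and any $k$ of the $y_i$ to be nonzero. If $j,k\geq1$, give them squares $4k-1$ and $4j-1$, respectively. If $jk=0$, give them all square 1. Thus each of the $3^6-1$ nonzero sign patterns occurs on a real eigenline, and Lemma 4 proves Theorem 1(c).

### 3.2. One resonance

In case (b), equations (5) read
$$(1-\tau_i)r_i=\nu,\qquad(1+\tau_i)d_i=4D,\qquad(4-\tau_i)q_i=4P. \tag{6}$$

For $n$ active blocks, choose signs $\sigma_1,\dots,\sigma_n$, with $j$ positive and $k$ negative. Each choice gives two real classes:

- $d=0$ and $q_i=\sigma_ir_i$, with $r_i=8k-3$ where $\sigma_i=1$ and $r_i=8j-3$ elsewhere;
- $q=0$ and $d_i=\sigma_ir_i$, with $r_i=4k-1$ where $\sigma_i=1$ and $r_i=4j-1$ elsewhere.

If $jk=0$, take all $r_i=1$ instead. This gives 4, 8 and 16 real classes for $n=1,2,3$. We still need 8 nonreal classes for $n=2$ and 48 for $n=3$.

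For $n=3$, the following solve (4) and (6):
$$\begin{aligned}\tau&=(-1,-1,\tfrac{32}3),& r&=(29,29,-6),& d&=\pm\sqrt{777}\,(1,-1,0),& q&=\pm(8,8,-6);\\ \tau&=(4,4,-\tfrac{23}3),& r&=(26,26,-9),& d&=\pm(12,12,-9),& q&=\pm\sqrt{532}\,(1,-1,0).\end{aligned}$$
With their cyclic shifts they give 24 classes. None is real, since the $r_i$ have mixed signs.

Next, solve (6) for $r,d,q$ in terms of $\nu,D,P$. The result is consistent with the definitions of $D$ and $P$ if $\sum4/(1+\tau_i)=\sum4/(4-\tau_i)=1$. These two equations hold for

- $(\tau_1,\tau_2)=(\tau,\tau')$, the two roots of $\tau^2-3\tau+16$;
- $(\tau_1,\tau_2,\tau_3)=(\tau,\tau,\tau')$, where $3\tau^2-9\tau+268=0$ and $\tau'=(21-3\tau)/11$.

In both cases (4) consists of two linear equations for $(\nu^2,D^2,P^2)$. Their $2\times2$ minors are nonzero multiples of
$$1-\tau\tau',\qquad 8-5(\tau+\tau')+2\tau\tau',\qquad 8+3(\tau+\tau')-2\tau\tau'.$$
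These equal $-15,25,-15$ in the first case, and $-(12\tau+257)/11,\ (519-16\tau)/11,\ -35$ in the second. So there is a solution with $\nu DP\ne0$, and the signs of $D/\nu$ and $P/\nu$ give four classes.

The two choices of $\tau$, and the cyclic shifts when $n=3$, yield 8 classes for $n=2$ and 24 more for $n=3$. They are nonreal because $\tau$ is. Lemma 6 gives $24+96+128=248$ branches, which proves Theorem 1(b).

## 4. The Bifurcation at $s=14$

In case (a), put $\theta_i=\tau_i-11$. With products of vectors taken componentwise, (5) becomes
$$\begin{aligned}2q-(\theta+10)r-2P&=\nu,\\(\theta+12)d+2Kq-4D&=0,\\(\theta+7)q+2r-2Kd+4P-2S&=0\end{aligned} \tag{7}$$
in the active components.

To locate nonreal roots, we use the fact that a polynomial $p$ of degree $n$ has a root within distance $n|p(t)/p'(t)|$ of any point $t$. This follows from the partial fraction expansion of $p'/p$.

### 4.1. Solutions with higher symmetry

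An eigenline of $Q$ restricted to a fixed-point subspace is an eigenline of $Q$, by equivariance.

**One active block.** The lines $x_1=0$, $y_1=0$ and $x_1=\pm y_1$ give four real classes. So $b_1=4$.

**Three equal blocks.** For $w_i=(1,d,q)$ with $d^2+q^2=1$, we have $F=57q^2-24q-30$. Its critical points on the circle are given by $d=0$ or $q=4/19$. These are four real classes.

**Reflection symmetry.** Let $\sigma=\pm1$. On the fixed-point subspace
$$(x_1,y_1,x_2,y_2,x_3,y_3)=(a,b,b,a,c,\sigma c)$$
we have
$$F/4=a^4+8a^2b^2-8ab^3+b^4+c^4+8c^2\big((2\sigma-1)ab-\sigma a^2\big).$$
For $c=0$ and $a=1$, the eigenline equation is $b(2b^3-3b^2-6b+3)=0$. It has four distinct real roots. They give four real classes with two active blocks and $D=0$.

For $c\ne0$ and $\sigma=1$, the equations are
$$5a^3-4a^2b+4ab^2-2b^3=c^2(5a-2b),\qquad b(8a^2-10ab+b^2)=c^2(b-2a).$$
One solution is $(a,b,c^2)=(0,1,1)$. Two more have $a=1$ and $17b^2-37b-10=0$. The negative root gives $c^2>0$, and the root in $(2,3)$ gives $c^2<0$.

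For $c\ne0$ and $\sigma=-1$, the equations are
$$3a^3-12a^2b-4ab^2+2b^3=3c^2(a-2b),\qquad(6a+b)(b^2-c^2)=0.$$
One solution is $(a,b,c^2)=(1,-6,-167/13)$. Two more, both real, have $a=1$, $c^2=b^2$ and $8b^2-15b+3=0$.

In each of these six classes, $d_i=0$ only for $i=3$. Their cyclic shifts therefore give 18 distinct classes, of which 12 are real.

It remains to find 12 classes with two active blocks and 42 with three.

### 4.2. Two active blocks

Let $w_3=0$, and set
$$\theta_{1,2}=\theta_0\pm\delta,\qquad r_{1,2}=r_0\pm\alpha\delta,\qquad q_{1,2}=q_0\pm\beta\delta,\qquad d_{1,2}=\delta\pm d_0,$$
where
$$\begin{gathered}r_0=2\beta-(\theta_0+10)\alpha,\qquad q_0=2-2\alpha-(\theta_0+7)\beta,\qquad d_0=2\beta-\theta_0-4,\\ \delta^2=\theta_0^2+16\theta_0+44+4\alpha-10\beta .\end{gathered}$$
Substitution reduces (7) to the single equation
$$(6\theta_0+61)\beta=22-10\alpha+4\alpha\beta-10\beta^2,$$
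which we use to define $\theta_0$ when $\beta\neq0$. Put
$$\begin{aligned}J&=1+\beta^2-\alpha^2,\qquad W=r_0\alpha-q_0\beta-d_0,\\ C&=4\alpha^3-(10\beta+20)\alpha^2-(4\beta^2+4\beta-4)\alpha+10\beta^3+19\beta^2-10\beta,\\ Z&=(12\beta+56)\alpha^2+(40\beta^2+36\beta-40)\alpha-50\beta^3-139\beta^2-24\beta+44.\end{aligned}$$
The cone equations (4) hold if $W=0$ and $r_0^2-q_0^2-d_0^2=\delta^2J$. Expanding gives
$$12\beta W=Z+(5-2\beta)C,\qquad r_0^2-q_0^2-d_0^2-\delta^2J=C-2(\theta_0+8)W .$$
It therefore suffices to solve $C=Z=0$.

Division in the variable $\alpha$ gives $2(3\beta+14)^2C\equiv2L_1\alpha-L_0\pmod Z$, with
$$\begin{aligned}L_1&=814\beta^4+3735\beta^3+4758\beta^2-444\beta-2232,\\L_0&=1570\beta^5+8743\beta^4+16310\beta^3+12204\beta^2+1608\beta-5280.\end{aligned}$$
We take $\alpha=L_0/(2L_1)$. Then
$$L_1^2Z=-(3\beta+14)^2(2\beta^3+9\beta^2+9\beta-6)\,p_6(\beta),$$
where
$$p_6=9750\beta^6-321347\beta^5-1637702\beta^4-2343496\beta^3-801840\beta^2+383568\beta+317856 .$$

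This polynomial changes sign on $(-3,-2)$, $(-2,-1)$, $(0,1)$ and $(37,38)$. Its other two roots are nonreal, since $|p_6/p_6'|<0.005$ at $-0.57+0.4i$. At the real roots we have the following values.

| $\beta$ | $\alpha$ | $\theta_0$ | $\delta^2$ | $J$ |
|---|---|---|---|---|
| $-2.2981$ | $0.29$ | $-7.5$ | $4.4$ | $6.2$ |
| $-1.6747$ | $-1.58$ | $-12.2$ | $8.0$ | $1.3$ |
| $0.4664$ | $-0.12$ | $-2.7$ | $2.5$ | $1.2$ |
| $37.598$ | $37.21$ | $-49.6$ | $1.5\cdot10^3$ | $30$ |

In particular, $\beta(3\beta+14)L_1\delta^2J\ne0$ at each real root. Modulo 7,
$$p_6\equiv-\beta(\beta^5+5\beta^4+3\beta^3+\beta^2+4\beta+4),$$
and the quintic is irreducible. So $p_6$ has an irreducible rational factor of degree at least five, and its nonreal roots are Galois conjugate to a real root. The nonvanishing therefore holds at all six roots.

Each root and each sign of $\delta$ now gives a solution of (4) and (7). Both blocks are active, because a zero block would give $W=\pm\delta J\neq0$. The resulting 12 classes are distinct, because $\beta=(q_1-q_2)/(d_1+d_2)$ and $2\delta=\theta_1-\theta_2$. They differ from those of Section 4.1, because $D=2\delta\ne0$.

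A nonreal $\beta$ gives nonreal classes. For real $\beta$, the table shows that $w$ is real and $r_0^2>q_0^2+d_0^2$. If $r_1$ and $r_2$ had opposite signs, (4) and the reverse triangle inequality would contradict this. So these eight classes are real, and $b_2=4+8=12$.

### 4.3. Three active blocks

We first solve all but one scalar equation of (7), using the symmetric functions of the multipliers as coordinates. We then show that (4) follows when a certain quadric is singular.

For $z=(z_2,z_3,z_4,z_5)\in\mathbb C^4$, define
$$\begin{gathered}4e_1=z_4+17z_3+74z_2,\qquad 8e_2=z_5+5z_4-118z_3-768z_2,\qquad e_3=-z_5-16z_4-64z_3,\\ z_0=8-z_3-21z_2,\qquad z_*=z_4+16z_3+64z_2 .\end{gathered}$$
Let $\theta=(\theta_1,\theta_2,\theta_3)$ list the roots of $\chi(\xi)=\xi^3-e_1\xi^2+e_2\xi-e_3$, in any order. Define the vectors $H_1=\theta-e_1$, $H_2=\theta^2-e_1\theta+e_2$ and $\kappa=K\theta$, and set
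$$r=z_4+z_3H_1+z_2H_2,\qquad 2q=10r+z_5+z_4H_1+z_3H_2,\qquad d=-\kappa(z_*+H_2). \tag{8}$$
Introduce the quadratic forms
$$\begin{gathered}B_1=z_3z_5-z_4^2,\qquad B_2=z_2z_5-z_3z_4,\qquad B_3=z_2z_4-z_3^2,\\ B_4=z_0z_5-138z_3^2-256z_2z_3,\qquad B_5=z_0z_4-138z_2z_3-256z_2^2 .\end{gathered}$$

**Lemma 7.** *For $w$ given by (8), the three left sides of (7) are constant vectors with values $\nu$, $0$ and $G$, where*
$$\begin{aligned}8S&=B_2+68B_3+3B_5,\\8\nu&=-2B_1-44B_2-404B_3-2B_4-30B_5,\\16G&=22B_1+429B_2+1976B_3+19B_4+182B_5.\end{aligned} \tag{9}$$

*Proof.* The $i$th entry of $H_2$ is $\theta_{i+1}\theta_{i-1}$. Consequently
$$\begin{gathered}\theta H_1=H_2-e_2,\qquad\theta H_2=e_3,\qquad KH_1=\kappa,\qquad KH_2=-\theta\kappa,\\ K\kappa=e_1-3\theta,\qquad K(\kappa H_2)=e_1e_2-2e_2\theta-e_1H_2,\end{gathered}$$
and every entry of $-\kappa(3H_2+e_1\theta-2e_2)$ equals $D$.

The second left side of (7) is therefore
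$$-\kappa\big[(z_*+z_3+10z_2-4e_1)\theta+12z_*+e_3+8e_2-z_4-10z_3\big]=0 .$$
In the first left side, the terms in $H_1$ and $H_2$ cancel directly. In twice the third, their coefficients are
$$z_5+17z_4+74z_3-12z_*-8e_2=0,\qquad z_4+17z_3+74z_2-4e_1=0 .$$
Summing (8) and collecting the constant terms gives
$$\begin{aligned}S&=3z_4-2e_1z_3+e_2z_2,\\ 2P&=10S+3z_5-2e_1z_4+e_2z_3,\\ \nu&=z_5-e_1z_4+e_2z_3-e_3z_2-2P,\\ 2G&=(e_1+7)(z_5+10z_4)-e_2(z_4+10z_3)+e_3(z_3+10z_2)\\&\qquad+4z_4-4e_1(2z_*+e_2)+8P-4S.\end{aligned}$$
Substituting for the $e_j$ yields (9). ∎

**Lemma 8.** *Suppose that at a point $z$ the $\theta_i$ are distinct, $G=0$, and*
$$M:=130e_1+11e_2+e_3+1418\ne0 .$$
*Suppose also that, for some constants $\Phi,\omega$, the function $\Lambda=8(\nu-\Phi S+2\omega G)$ and its gradient vanish at $z$. Then (8) satisfies (4) and (7), with $\nu=\Phi S$.*

*Proof.* Lemma 7 gives (7), and $\Lambda=0$ gives $\nu=\Phi S$. The left side of (7) has the form $A_\theta w$, where $A_\theta$ is a symmetric matrix with
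$$w\cdot(\partial A_\theta/\partial\theta_i)w=-(r_i^2-d_i^2-q_i^2).$$
The $\theta_i$ are locally holomorphic in $z$. Differentiate the identity $A_\theta w=(\nu,0,G)$ and pair it with $w$. Using the symmetry of $A_\theta$ and $G=0$, we obtain
$$\sum_i(r_i^2-d_i^2-q_i^2)\,\mathrm d\theta_i=\nu\,\mathrm dS-S\,\mathrm d\nu-P\,\mathrm dG=(2\omega S-P)\,\mathrm dG .$$
In the direction $(5,-46,412,-3648)$, the $e_j$ are constant and the derivative of $G$ is $2M\neq0$. Hence $P=2\omega S$. The $\mathrm d\theta_i$ are linearly independent, so (4) follows. ∎

We now construct points that satisfy Lemma 8. For the moment, regard $z_0$ as a fifth independent variable, with $S,\nu,G$ defined by (9). Then $\Lambda=\sum c_jB_j$, where
$$\begin{gathered}c_1=22\omega-2,\qquad c_2=429\omega-\Phi-44,\qquad c_3=1976\omega-68\Phi-404,\\c_4=19\omega-2,\qquad c_5=182\omega-3\Phi-30 .\end{gathered}$$
Given a parameter $t$, put $\ell=(t-1)/4$, $\eta=256\ell+138$ and $\gamma=c_2+\eta\ell c_4$. Choose $\Phi(t)$ and $\omega(t)$ so that
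$$c_3-256\ell c_4+\eta\ell c_5=0,\qquad c_1+\ell c_2+\eta\ell^2c_4=0. \tag{10}$$
Expansion along the first row then shows that
$$\Lambda=\det\begin{pmatrix}c_5&-c_4&\gamma\\ z_5&z_4&256z_2+\eta z_3\\ z_3-\ell z_4&z_2-\ell z_3&z_0-\eta\ell z_2\end{pmatrix}.$$

The partial derivatives of the left sides of (10) with respect to $\ell$, with the $c_j$ held fixed, are
$$\mu_1=(256\ell+\eta)c_5-256c_4,\qquad\mu_2=\gamma+\ell(256\ell+\eta)c_4 .$$
Define the point $\zeta(t)$ by
$$\begin{gathered}\zeta_5=\mu_1c_5,\qquad\zeta_4=-\mu_1c_4,\qquad\zeta_3=\ell\zeta_4+\mu_2c_5,\\ \zeta_2=\ell\zeta_3-\mu_2c_4,\qquad\zeta_0=\eta\ell\zeta_2+\mu_2\gamma .\end{gathered}$$
At $\zeta$, the second and third rows of the matrix are $\mu_1$ and $\mu_2$ times the first. So $\Lambda$ and its gradient vanish there. Differentiating $\Lambda(\zeta(t))=0$ in $t$ gives
$$\Phi'(t)\,S(\zeta)=2\omega'(t)\,G(\zeta).$$
If $\Phi'=\omega'=0$, then differentiating (10) gives $\mu_1=\mu_2=0$, so $\zeta=0$. We conclude that
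$$\Phi'(t)=0\ \text{ and }\ \zeta(t)\ne0\quad\Longrightarrow\quad G(\zeta(t))=0. \tag{11}$$

### 4.4. A polynomial of degree seven

Written out, equations (10) are
$$\begin{aligned}(96t^2+15t+25)\Phi-(5824t^2-1522t-350)\omega&=-960t^2+106t+46,\\2(t-1)\Phi-(608t^3-513t^2+60t+21)\omega&=-64t^3+54t^2-4t-2 .\end{aligned}$$
Hence $57\Phi=8n_3/n_5-206$, where
$$\begin{aligned}n_3&=35040t^3+30979t^2-9760t-2611,\\n_5&=58368t^5-40128t^4+1617t^3+4783t^2-529t-175.\end{aligned}$$
It follows that $\Phi'=-8p_7/n_5^2$, with
$$\begin{aligned}p_7={}&71761920t^7+70499328t^6-83595392t^5+5183339t^4\\&+7449216t^3-430950t^2-247968t-5733.\end{aligned}$$

The factorizations into irreducibles
$$\begin{aligned}p_7&\equiv7(t-4)(t^3+5t^2+11t+12)(t^3+7t^2+2t+16)&&\pmod{17},\\p_7&\equiv3(t^2+t+6)(t^5+5t^4+5t^3+5t^2+3t+14)&&\pmod{19}\end{aligned}$$
have incompatible degrees, so $p_7$ is irreducible over $\mathbb Q$. In particular, $n_5\ne0$ at its roots.

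The polynomial $p_7$ changes sign on $(-2,-1)$, $(-1,0)$ and $(0,1)$. Its other four roots are nonreal, because $|p_7/p_7'|<0.002$ at both $-0.19+0.04i$ and $0.325+0.08i$.

Let $h=(\zeta_0+\zeta_3+21\zeta_2)/8$. At the smallest real root, $h\approx-0.72$. Since $h\in\mathbb Q(t)$, irreducibility shows that $h\neq0$ at every root. The point $z=\zeta/h$ satisfies $z_0=8-z_3-21z_2$, and $G(z)=0$ by (11). The real roots give the following values.

| $t$ | $\Phi$ | $\omega$ | $e_1$ | $e_2$ | $e_3$ |
|---|---|---|---|---|---|
| $-1.679286$ | $-3.60571$ | $0.100043$ | $3.801$ | $-21.16$ | $15.5$ |
| $-0.024609$ | $-1.53902$ | $0.261496$ | $-18.32$ | $115.7$ | $-258$ |
| $0.453416$ | $-1.04026$ | $0.316014$ | $-15.525$ | $48.81$ | $95.2$ |

In the first row,
$$z\approx(-0.007,\ 2.753,\ -31.07,\ 305.4),\qquad\theta\approx(7.09,\ -0.92,\ -2.37),\qquad r\approx(-22,\ -44,\ -48).$$
Thus $M$, $S$, $r_1r_2r_3$ and the discriminant of $\chi$ are nonzero there. These quantities lie in $\mathbb Q(t)$, so they are nonzero at all seven roots. By Lemma 8, each root and each of the six orderings of $\theta$ gives a class with three active blocks.

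These 42 classes are distinct. Indeed, a class determines both the ordered triple $\theta$ and the number $\Phi=F/S^2$. The number $\Phi(t)$ is irrational, since otherwise $t$ would have degree at most five. As 7 is prime, $\mathbb Q(\Phi)=\mathbb Q(t)$, so the seven conjugate values of $\Phi$ are different. The classes also differ from those of Section 4.1, where symmetry forces two of the $\theta_i$ to coincide.

A real class has real $\Phi$, hence real $t$, and it has real $\theta$. We check the three rows of the table.

- In the first row, $\theta$ and $w$ are real and the $r_i$ have one sign. Its six classes are real.
- In the second row, $e_1^2<3e_2$. So $\chi$ is strictly increasing and has two nonreal roots.
- In the third row, the local maximum of $\chi$, near $-8.4$, is less than $-2$. Again $\chi$ has two nonreal roots.

We have now listed $4+18+42=64$ classes with three active blocks, and $b_3=4+12+6=22$. Lemma 6 gives exactly
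$$6\cdot4+12\cdot12+8\cdot22=344$$
branches, all nondegenerate.

### 4.5. The symmetry types

Let $\lambda=14$. The symmetry group acts on classes through the cyclic shift and the swap. An orbit of $j$ real classes with $n$ active blocks yields one orbit of $2^nj$ branches. The coordinates in [6, Section 5.5] are $(x_i+y_i)/2$ and $(x_i-y_i)/2$. Comparison with the isotropy lattice given there identifies the types as follows.

- With one active block, $x_1=y_1$, $x_1=-y_1$ and $x_1y_1=0$ give one orbit each of types $S_{12}$, $S_{11}$ and $S_{52}$.
- With two active blocks, Section 4.1 gives four orbits of type $S_{44}$. The real roots of $p_6$ give four orbits of type $S_{67}$, the swap acting by $\delta\mapsto-\delta$.
- Three equal blocks give one orbit each of types $S_{22}$, $S_{23}$ and $S_{54}$, for $q=1$, $-1$ and $4/19$.
- The reflection-symmetric classes with three active blocks give two orbits of type $S_{78}$ for $\sigma=1$, and two of type $S_{79}$ for $\sigma=-1$.
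- The smallest real root of $p_7$ gives one orbit of 48 branches, of type $S_{93}$.

This completes the proof of Theorem 1. ∎

## 5. Conclusion

The list of branches found numerically in [6] at $s=14$ is complete. The leading term of every branch is now given by explicit algebraic numbers, and the least symmetric orbit is governed by an irreducible polynomial of degree seven. The counts 248, 344 and 728 show that, on the cube, the multiplicity of an eigenvalue does not determine the number of branches. It does bound that number, by Theorem 2.

Our results are local to the bifurcation point. Nondegeneracy makes the Morse index constant along each local branch, but we have not rederived the index values reported in [6]. The ratio $1:3:5$, which first occurs at $s=35$, lacks the block sign symmetry used in Section 2.3. There we obtain only the upper bound 728. We also leave open whether the reduced solutions are simple at every eigenvalue of the cube.
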